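# Collapse or isotropization of every Bianchi type IX model in Brans–Dicke theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fate of every non-tilted Bianchi type IX solution of Brans–Dicke (BD) theory with $\omega>-3/2$ and a fluid $p=\nu\rho$, $-1\le\nu\le1$. Each solution collapses in the Einstein frame, or isotropizes by power-law inflation, or tends to a linearly expanding closed Friedmann–Robertson–Walker (FRW) model. Isotropizing solutions exist if and only if $2+(1-\nu)(1+3\nu)\omega<0$. Nothing is assumed about the initial anisotropy, the initial curvature or the sign of the expansion. The proof uses a new function that stays monotonic through bounces. We also show that the quadratic-polynomial solution proposed for this model exists only in the FRW case.

## 1. INTRODUCTION

The observed isotropy of the universe raises the question of which anisotropic models approach an FRW model as they evolve. Bianchi type IX, the anisotropic version of the closed FRW model, is a hard case. Its spatial curvature has no fixed sign, and with negative pressure its volume can pass through both maxima and minima.

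In BD theory [1], Chauvet and Cervantes-Cota [2] and Cervantes-Cota and Nahmad [3] studied the question with a scaled field $\psi$ and a scaled time $\eta$. Taking $\psi$ quadratic in $\eta$ gives isotropizing solutions of types I and V. For type IX they argued that such a solution would also isotropize, but its existence was left open. Ref. [3] also solved the curved FRW equations on the curve $\omega=-18\nu/(1+3\nu)^2$, where closed models can avoid recollapse if $\nu<-1/3$.

The other results closest to ours are of three kinds.

* **Isotropic BD models.** Kolitch and Eardley [4] and Holden and Wands [5] analyzed the FRW phase plane. They found the parameter range in which Nariai's flat solution [6] attracts curved models, and identified a linearly expanding saddle. These two solutions and the FRW threshold are therefore known.
* **Recollapse.** In General Relativity (GR), Lin and Wald [7] proved that type IX models cannot expand forever under the dominant energy condition with non-negative mean pressure. The strong energy condition alone is not enough [8].
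* **Inflation.** The type IX no-hair theorems of Wald [9] and of Kitada and Maeda [10] require an initial vacuum energy that is large compared with the curvature. Scalar–tensor no-hair results are reviewed in [11]. For exponential potentials, van den Hoogen and Olasagasti [12] identified the critical slope for type IX by qualitative methods. Coley and Goliath [13] obtained the global dynamics of the closed FRW and Kantowski–Sachs models, but not of type IX. A recent dynamical-systems study of type IX with a coupled scalar field is [14].

Here we classify all type IX solutions, including those that violate the strong energy condition. In particular, we exclude endless sequences of bounces and anisotropic eternal expansion. To our knowledge this has not been done before, even for an exponential potential, which is the special case $\nu=-1$. We then settle the question left open in [3].

Section 2 contains the equations and the monotonic function. Section 3 gives the classification and the result on the polynomial solution. Section 4 contains our conclusions.

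## 2. EQUATIONS FOR THE BIANCHI TYPE IX MODEL

The metric is $ds^2=-dt^2+\sum_i a_i^2(\theta^i)^2$, where the $\theta^i$ are invariant one-forms and $\sum_i(\theta^i)^2$ is the unit three-sphere. The fluid is comoving, so the diagonal form is no restriction [15]. Throughout,
$$\omega>-3/2,\qquad -1\le\nu\le1,\qquad \rho>0,\qquad\phi>0 .$$
As in [2,3], we set $a^3=a_1a_2a_3$, $\psi=\phi a^{3(1-\nu)}$ and $d\eta=a^{-3\nu}dt$. The quantity $\mu=\frac{8\pi}{3}\rho a^{3(1+\nu)}$ is constant. The shear is $\sigma=-\sum_{i<j}(H_i-H_j)^2$, where the $H_i$ are the Hubble rates and $H$ is their mean. Following [3], a solution *isotropizes* if $\sigma/H^2\to0$ with $\eta\to\infty$ and $t\to\infty$.

Define the constants
$$s=1-3\nu,\quad r=s-2,\quad q=s+2,\quad \epsilon^2=\frac{3}{3+2\omega},\quad c=s\epsilon ,$$
with the sign of $\epsilon$ chosen so that $c\ge0$. Then $r\le2$ and $q\ge0$, and $c=0$ only when $s=0$. The decisive combination will be
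$$\Gamma=2+(1-\nu)(1+3\nu)\omega,\qquad D\equiv rq-c^2=-\frac{6\Gamma}{3+2\omega}.\tag{1}$$
Note that $D\ge0$ implies $r>0$ and $0<c<q$.

We use the conformal time $dT=dt/a$, and **a prime denotes $d/dT$**. Our variables are
$$R=a^2\phi,\qquad x=\frac{R'}{2R},\qquad y=\frac{\phi'}{2\epsilon\phi},\qquad P=\frac{8\pi\rho a^2}{3\phi}.$$
For the anisotropy we use Misner's variables [16]: $a_i=ae^{\beta_i}$, with $\beta_{1,2}=\beta_+\pm\sqrt3\beta_-$ and $\beta_3=-2\beta_+$. We write $\beta=(\beta_+,\beta_-)$, $S=|\beta'|^2$ and $n_i=e^{2\beta_i}$. The spatial scalar curvature is $6\kappa/a^2$, where
$$3\kappa=2\sum_{i<j}n_in_j-\sum_in_i^2=4e^{-2\beta_+}\cosh(2\sqrt3\beta_-)-e^{-8\beta_+}-4e^{4\beta_+}\sinh^2(2\sqrt3\beta_-).\tag{2}$$

The Einstein-frame metric $\phi\,ds^2$ has mean scale factor $\sqrt R$. It obeys Einstein's equations with a massless scalar field and a fluid of density $\rho/\phi^2$. Its Raychaudhuri equation, the BD wave equation, the continuity equation and the shear equations read
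$$x'=\tfrac r2P-2y^2-2S,\qquad y'=-2xy+\tfrac c2P,\qquad P'=P(rx-cy),\tag{3}$$
$$\beta''+2x\beta'=\tfrac12\nabla\kappa .\tag{4}$$
The constraint is
$$\mathcal E\equiv S-\kappa=x^2-y^2-P.\tag{5}$$
This is an analytic system on a six-dimensional state space, invariant under time reversal. With $X=Rx=R'/2$, $Y=Ry$ and $\zeta=cx-qy$, it gives
$$\mathcal E'=-4xS,\qquad X'=R\left(\tfrac q2P-2\kappa\right),\qquad Y'=\tfrac c2RP,\tag{6}$$
$$\zeta'=-2x\zeta-2c\kappa,\qquad qP'/P=Dx+c\zeta .\tag{7}$$
The physical quantities are recovered from
$$\frac{a'}a=x-\epsilon y,\qquad RP=\mu a^s=\mu\eta',\qquad R^2P=\mu\psi,\qquad\frac{\sigma}{H^2}=-\frac{18S}{(x-\epsilon y)^2}.\tag{8}$$

We need four properties of the curvature.

**Lemma 1.**

(a) $\beta\cdot\nabla\kappa<0$ for $\beta\ne0$. Hence $\beta=0$ is the only critical point, and $\kappa<\kappa(0)=1$ elsewhere.

(b) $\kappa\le\frac43\min_i\sqrt{n_i}$. Hence $\{\kappa\ge\delta\}$ is compact for every $\delta>0$.

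(c) If a curve goes to infinity with $\kappa$ bounded below, then, after relabeling the axes, $\beta_+\to\infty$ and $\beta_-\to0$. We say that it enters one of the three *channels*. For $\beta_+\ge1$ one has $\partial\kappa/\partial\beta_+\le-|\kappa|-e^{-2\beta_+}$.

(d) Where $\kappa=0$, the second derivative of $\kappa$ in the direction of $\nabla\kappa$ is negative.

*Proof.* Order the axes so that $n_1\ge n_2\ge n_3$, and recall that $n_1n_2n_3=1$.

(a) Put $w_{ij}=(\beta_i-\beta_j)(n_i-n_j)\ge0$, and let $k$ be the remaining index. Differentiating (2) gives
$$\beta\cdot\nabla\kappa=-\tfrac49\sum_{i<j}w_{ij}(n_i+n_j-n_k).$$
The sum is at least $(w_{13}-w_{23})(n_1-n_2)+n_3(w_{13}+w_{23})$. This is positive for $\beta\neq0$, since $w_{13}\ge w_{23}$.

(b) We have $3\kappa=4n_1n_2-(n_1+n_2-n_3)^2\le4n_1n_2-(2\sqrt{n_1n_2}-n_3)^2\le4\sqrt{n_3}$.

(c) With $d=n_1-n_2$, we have $3\kappa\le4+2d-d^2$, because $n_3\le1$ and $n_2n_3\le1$. So $d$ is bounded while $n_1\to\infty$, which gives $n_2/n_1\to1$ and $n_3\to0$. By continuity the smallest axis is eventually fixed. The inequality follows term by term from (2) once $e^{6\beta_+}\ge9$.

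(d) With $b_i=e^{\beta_i}$,
$$3\kappa=(b_2+b_3-b_1)(b_1+b_2+b_3)(b_1+b_3-b_2)(b_1+b_2-b_3).$$
Thus $\kappa=0$ means $b_1=b_2+b_3$, and the gradient direction in the plane $\sum\beta_i=0$ is $(-b_1,b_2,b_3)$. Along it, the first factor has derivative $\sum b_i^2>0$ and second derivative $b_2^3+b_3^3-b_1^3<0$. The other factors are positive, and their derivatives are at most $b_2^2+b_3^2-b_1^2<0$. The product rule gives the claim. ∎

Let $[0,T_+)$ be the maximal future interval of a solution. The letters $C$ and $\delta$ denote positive constants that may depend on the solution. By (5),
$$y^2+P+S\le x^2+1.\tag{9}$$
Consequently, **if $T_+<\infty$, then $x$ is unbounded**. We shall repeatedly meet the condition

(A) $x\le-\delta$ near $T_+$.

**Lemma 2.** If $\mathcal E\ge0$ and $x<0$ at some time, then (A) holds. If (A) fails, then $\mathcal E$, $S$ and $\kappa$ are bounded on $[0,T_+)$, and $\mathcal E$ stays negative once it is negative.

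*Proof.* By (5), $\mathcal E\ge0$ implies $x\ne0$. By (6), the conditions $\mathcal E\ge0$ and $x<0$ therefore persist. Moreover, $\mathcal E$ cannot vanish on an interval, since then $S=0$, so that $\beta=0$ by (4) and $\mathcal E=-1$. Hence $x\le-\sqrt{\mathcal E}\le-\delta$ at later times.

If (A) fails, then $x>0$ whenever $\mathcal E\ge0$, so $\mathcal E$ is non-increasing near every such time. The remaining claims follow from this, from $S\le\mathcal E+1$ and from $-\mathcal E\le\kappa\le1$. ∎

The anisotropy energy $\mathcal E$ is a familiar tool (see [16,17]), but it is monotonic only between turning points of $R$. The following function has no such restriction. For $r\le0$ let $L=x$. For $r>0$, that is $\nu<-1/3$, let
$$L=cx-qw,\qquad w=\operatorname{sgn}(y)\,|y|^{r/q}z^{4/q},\qquad z=\tfrac12\sqrt{rP}.\tag{10}$$

**Lemma 3.** $L$ is non-increasing along every solution. If it is constant on an interval, then $D>0$ and the solution is one of the two equilibria
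$$(x,y)=\pm\frac{(c,r)}{\sqrt D},\qquad P=\frac{4r}{D},\qquad\beta=\beta'=0.\tag{11}$$

*Proof.* For $r\le0$, (3) gives $x'\le0$. Equality on an interval would force $y=0$ and $r=c=0$, which is impossible.

Let $r>0$. Then $Y$ is strictly increasing, so $y$ has at most one zero, and $L$ is continuous there. Elsewhere (3) gives
$$x'=2(z^2-y^2-S),\qquad q\frac{w'}w=r\frac{y'}y+4\frac{z'}z=\frac{2c(z^2-y^2)}y .$$
Since $w/y=(z/|y|)^{4/q}$, we obtain
$$L'=-2c\left[S+(z^2-y^2)\left(\Big(\frac z{|y|}\Big)^{4/q}-1\right)\right]\le0.\tag{12}$$
Equality on an interval forces $S=0$ and $y^2=z^2$. Then $\beta=0$ and $x'=0$. By (5), $y$ and $P$ are also constant. The relations $rx=cy$, $P=4y^2/r$ and $x^2-y^2-P=-1$ now give (11). ∎

## 3. COLLAPSING AND ISOTROPIZING SOLUTIONS

**Theorem 1.** Toward the future, every solution has exactly one of the following behaviors.

**(i) Collapse.** $a^2\phi\to0$ at a finite value of $\eta$. This takes a finite cosmic time if $\omega>-4/3$ or $\nu\le-1/3$. If $\omega>0$, then also $a\to0$.

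**(ii) Power-law inflation.** Both $t$ and $\eta$ tend to infinity, the ratios $a_i/a$ have positive limits, and
$$a\sim a_0t^n,\qquad n=\frac{2+2\omega(1-\nu)}{4+3\omega(1-\nu^2)}>1,\qquad\frac\sigma{H^2}=O\big(t^{-4(n-1)}\big).\tag{13}$$

**(iii) Linear expansion.** Both $t$ and $\eta$ tend to infinity, and the state tends to the equilibrium (11) with $x>0$. In particular, $a_i\sim\sqrt{-2/\Gamma}\;t$ for all $i$, and $\sigma/H^2\to0$.

If $\Gamma\ge0$, only (i) occurs. If $\Gamma<0$, the data leading to (i) have non-empty interior, those leading to (ii) form a non-empty open set, and those leading to (iii) form an immersed hypersurface. Each of the three sets contains data with three different Hubble rates.

The same classification holds toward the past, by time reversal. We prove the theorem in Sections 3.1–3.4.

### 3.1 Collapsing solutions

We show that (i) follows from (A), and also from

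(B) $r>0$, and $y<0$ near $T_+$.

**Case (A).** Since $R'\le-2\delta R$, we have $\int_T^{T_+}R\,dT\le R/2\delta$. Also $X<0$ and $X'+2R\ge\frac q2RP$. Hence $X$ has a finite limit $X_+\le0$, and $q\int RP\,dT<\infty$. By (9), $|Y|\le|X|+R$ is bounded, so $c\int RP\,dT<\infty$. As $q$ and $c$ do not both vanish, $\eta$ is bounded.

If $T_+=\infty$, clearly $R\to0$. If $T_+<\infty$, the same follows because $x=X/R$ is unbounded.

To bound $t=\int a\,dT$, we use $P\le Cx^2$, which follows from (9) and (A). There are three cases.

*Case $s\ge2$.* By (8), $a\le C(Rx^2)^{1/s}\le CR^{1/s}|x|$. The last expression is a constant multiple of $-(R^{1/s})'$, so $t$ is bounded.

*Case $s<2$ and $X_+<0$.* Then $T_+<\infty$ and $R\sim2|X_+|(T_+-T)$. By (8) and (9), $a'/a\le(1-|\epsilon|)x+|\epsilon|$, so $a\le CR^{(1-|\epsilon|)/2}$. This is integrable when $\epsilon^2<9$, that is, when $\omega>-4/3$.

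*Case $s<2$ and $X_+=0$.* Then $Y\to0$, so $Y=-\frac c2\int_T^{T_+}RP\,dT\le0$. If $s\le0$, this gives $\epsilon y\ge0$. Hence $a'\le-\delta a$, and $t$ is bounded.

If $0<s<2$, then $P'/P\ge|r||x|\ge\sqrt P/C$, so $T_+<\infty$. Furthermore,
$$|X|=\int_T^{T_+}R\left(\tfrac q2P-2\kappa\right)dT\ge\frac qc|Y|-\frac R\delta .$$
Thus $|y|\le(c/q)|x|+C$, and (8) gives $a\le CR^{(1-s\epsilon^2/q)/2}$. Using $|x|\ge\sqrt P/C$ once more,
$$dt=\frac{a\,|dR|}{2R|x|}\le Ca^{1-s/2}R^{-1/2}|dR|\le CR^{\gamma-1}|dR|,\qquad\gamma=\frac{8-s(2-s)(\epsilon^2-1)}{4q}.$$
Since $0<s(2-s)\le1$, we have $\gamma>0$ for $\epsilon^2<9$. So $t$ is again bounded.

**Case (B), when (A) fails.** By Lemma 2, $\kappa$ is bounded. Since $Y$ is negative and increasing, $\int RP\,dT<\infty$, so $\eta$ is bounded. By (3), $PR^{-r/2}$ increases, and therefore $\int R^{1+r/2}dT<\infty$. By (6), $|R''|\le C(RP+R)$.

If $T_+<\infty$, then $R''$ is integrable, so $R$ and $R'$ have limits. The limit of $R$ is zero, because $x$ is unbounded. If $T_+=\infty$, then $\int_T^{T+1}(R+|R''|)\,dT\to0$, which also gives $R\to0$.

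In particular, $x<0$ at some time. By Lemma 2, $\mathcal E<0$ from then on, that is, $x^2<y^2+P$. Put $V=y/\sqrt P<0$ and $du=\sqrt P\,dT$. Then
$$\frac{dV}{du}=\frac c2(1+V^2)-\frac q2\frac{xV}{\sqrt P}\ge\tfrac12(1+V^2)(c-q|V|).$$
If $|V|\le c/2q$ at one such time, then $dV/du\ge c/4$ afterwards, so $u$ is bounded. Otherwise $d\ln\phi/du=2\epsilon V\le-\epsilon c/q$. Since $\phi$ decreases, $\int\phi^{r/4}du<\infty$ in both cases. By (8),
$$dt=\mu^{-1/2}R^{(4-s)/4}\phi^{r/4}du .$$
As $s\le4$, the time $t$ is bounded.

**The limit of $a$ for $\omega>0$.** Here $|\epsilon|<1$. In both cases $x$ is bounded above; in case (B) this follows from $cx\le L$ and Lemma 3. Hence $a'/a\le(1-|\epsilon|)x+C$. If $T_+<\infty$, then $a\le CR^{(1-|\epsilon|)/2}\to0$. If $T_+=\infty$, then $a'\le Ca$ and $\int a\,dT<\infty$ imply $a\to0$.

The bounds $-4/3$ and $0$ on $\omega$ cannot be lowered uniformly in $\nu$. For closed FRW models with radiation, $Y$ is constant and $X^2=Y^2+\mu R-R^2$. If $\epsilon Y<0$, this gives $a\sim C(T_+-T)^{(1-|\epsilon|)/2}$ at the collapse.

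### 3.2 Bouncing solutions

We now show that if (A) and (B) both fail, then $x>0$ near $T_+$. For $r\le0$ this is immediate, because $x$ is strictly decreasing. So let $r>0$. Since $Y$ increases strictly and (B) fails, $y>0$ near $T_+$.

Suppose first that $x<0$ near $T_+$. Then $y$ increases, so $y\ge\delta$ and $P'\le-c\delta P$. Thus $P$ is integrable, and $x'\le\frac r2P-2\delta^2$. It follows that $x\to-\infty$, either because $T_+=\infty$ or because $x$ is unbounded. This is (A), a contradiction.

It remains to exclude zeros $T_1<T_2<\dots\to T_+$ of $x$. We may assume $y>0$ from $T_1$ on. At these zeros, (5) and Lemma 3 give
$$y^2+P+S=\kappa\le1,\qquad q\,y^{r/q}z^{4/q}=-L\ge-L(T_1)>0 .$$
So $y$, $P$ and $\kappa$ are bounded away from zero there. By Lemma 1(b), the states at the times $T_j$ lie in a compact subset of the state space.

Take an accumulation point of these states. Since $L$ is monotonic and continuous, it is constant on the orbit through that point. By Lemma 3 the point is one of the equilibria (11). But it has $x=0$, whereas (11) has $x\ne0$. This contradiction proves the claim.

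### 3.3 Expanding solutions

We may now assume $x>0$ on $[0,T_+)$. Then $\mathcal E$ is non-increasing, and $S$ and $\kappa$ are bounded. We show that $D>0$ and that (ii) or (iii) holds.

**Step 1. Either $D>0$ and (ii) holds, or $T_+=\infty$ and $x\le C(1+T)$.**

*Case $D<0$.* If $r\le0$, then $x$ decreases. If $r>0$, the weighted arithmetic–geometric mean inequality gives
$$w^2\le\frac rqy^2+\frac4qz^2=\frac rq(y^2+P)\le\frac rq(x+1)^2 .$$
Hence $L\ge(c-\sqrt{rq})\,x-\sqrt{rq}$, with $c>\sqrt{rq}$. In both cases $x$ is bounded.

For $D\ge0$, note first that $\zeta$ is bounded. Indeed, $|\zeta|\le C(x+1)$ by (9). So $x\ge1$ whenever $|\zeta|$ is large, and then $|\zeta|$ decreases by (7). Equation (5) now gives
$$y=\frac cqx+O(1),\qquad P=\Big(1-\frac{c^2}{q^2}\Big)x^2+O(x+1).\tag{14}$$

*Case $D=0$.* By (7), $W=\zeta\sqrt P$ obeys $W'=-2xW+O(x+1)$, and $|W|\le C(x+1)$. The same argument shows that $W$ is bounded. Since $(\sqrt P)'=cW/2q$, (14) gives $x\le C(1+T)$, and so $T_+=\infty$.

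*Case $D>0$.* If $x$ is bounded, there is nothing to prove. Otherwise $P$ is unbounded. By (7) and (9), $P'\ge\delta P^{3/2}$ whenever $P$ is large. Hence $T_+<\infty$, and $P$ and $x$ tend to infinity. Equations (3) and (14) give $x'=(D/2q)x^2+O(x)$. With $\Delta=T_+-T$, it follows that
$$x=\frac{2q}{D\Delta}+O(1),\qquad\frac{a'}a=\frac m\Delta+O(1),\qquad m=\frac{2(q-\epsilon c)}D .$$
Here $m>1$, because $D(m-1)=q(2-r)+rs\epsilon^2>0$. Thus $a\sim C\Delta^{-m}$ and $t\sim C\Delta^{1-m}\to\infty$. The exponent $n=m/(m-1)$ is Nariai's value (13). Also $Y\to\infty$, so $\eta\to\infty$.

Since $\beta'$ is bounded and $T_+$ is finite, $\beta$ converges. We have $R\sim C\Delta^{-4q/D}$ with $4q/D>2$. Integrating $(R\beta')'=\frac12R\nabla\kappa$ therefore gives $\beta'=O(\Delta)$. By (8), $\sigma/H^2=O(\Delta^4)=O(t^{-4(n-1)})$. This is (ii).

**Step 2. If $T_+=\infty$ and $x\le C(1+T)$, then $\mathcal E$ becomes negative.**

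The plan of forcing the solution into a channel and finding a contradiction there is due to Lin and Wald [7]. The estimates below do not use their pressure condition.

Suppose $\mathcal E\ge0$ for all $T$. Then $\mathcal E>0$, since it is non-increasing and cannot vanish on an interval. From (6) and $x\ge\sqrt{\mathcal E}$ we get $(\sqrt{\mathcal E})'\le-2S$. Hence
$$\int_0^\infty xS\,dT<\infty,\qquad\int_0^\infty S\,dT<\infty .\tag{15}$$

We claim that $f=|\beta|^2\to\infty$. If not, choose $M$ with $\liminf f<M^2$. In the identity $S=\mathcal E+\kappa(\beta)$, the function $\mathcal E$ converges and $\beta$ is Lipschitz in $T$. So (15) implies that $S\to0$ as $T\to\infty$ through times with $f\le M^2$. At such late times $\kappa\le S\le1/2$, so $\beta$ stays away from zero. Lemma 1(a) then gives
$$f''+2xf'=2S+\beta\cdot\nabla\kappa\le-\delta .\tag{16}$$
Thus $f$ has no late local minimum below $M^2$, and so $f\le M^2$ at all late times. Integrating (16) from a late time $T_1$ and using the Cauchy–Schwarz inequality,
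$$\delta(T-T_1)\le C+4M\Big(\int_{T_1}^Tx\,dT\Big)^{1/2}\Big(\int_{T_1}^\infty xS\,dT\Big)^{1/2}.$$
The first integral is at most $CT^2$. The second is arbitrarily small for large $T_1$. Letting $T\to\infty$ gives a contradiction, which proves the claim.

By Lemma 1(c), we may therefore assume $\beta_+\to\infty$ and, at late times,
$$(R\beta_+')'\le-\tfrac12R\big(|\kappa|+e^{-2\beta_+}\big).$$
The decreasing function $R\beta_+'$ must remain positive, so
$$\int^\infty R|\kappa|\,dT<\infty,\qquad\int^\infty Re^{-2\beta_+}dT<\infty .\tag{17}$$
By (6), $X$ then has a limit in $[0,\infty]$.

Suppose this limit is zero. Since $\mathcal E\ge0$, we have $Y^2+R^2P\le X^2\to0$. As $Y$ is non-decreasing, $y\le0$. But then $(R^2P)'=R^2P(qx-cy)\ge0$, which contradicts $R^2P\to0$.

So the limit is positive, and $R\ge\delta T$ at late times. By (5) and Lemma 1(b), $\beta_+'\le x+2e^{-\beta_+}$. Equivalently,
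$$\big(e^{\beta_+}R^{-1/2}\big)'\le2R^{-1/2}.$$
Thus $e^{\beta_+}R^{-1/2}\le C\sqrt T$, that is, $Re^{-2\beta_+}\ge1/(C^2T)$. This contradicts (17).

**Step 3. In the situation of Step 2, $D>0$ and (iii) holds.**

At late times we now have $\mathcal E\le-\delta$. Hence $\kappa\ge\delta$, and $\beta$ is bounded.

The variable $x$ is also bounded. For $D\ne0$ this was shown in Step 1. For $D=0$, (7) gives $(R\zeta)'=-2cR\kappa\le-2c\delta R(0)$. So eventually $\zeta<0$ and $P$ decreases, and (14) bounds $x$.

The solution therefore has a non-empty compact invariant limit set in $\{P\ge0\}$. On this set $L$ is constant, $x\ge0$ and $\mathcal E\le-\delta$. On a limit orbit with $P\equiv0$, the function $L$ is a positive multiple of $x$. Then $x'=0$, which forces $y=0$ and $\mathcal E=x^2\ge0$, a contradiction. So $P>0$ on the limit set.

By Lemma 3, $D>0$ and the limit set is the equilibrium (11) with $x>0$. Finally,
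$$\frac{da}{dt}=x-\epsilon y\to\frac{c-\epsilon r}{\sqrt D}=\frac{2\epsilon}{\sqrt D}=\sqrt{-2/\Gamma}.$$
Since $T_+=\infty$, both $t$ and $\eta$ diverge. This is (iii).

### 3.4 The three sets of initial data

The open set $\{\mathcal E>0,\ x<0\}$ leads to (i), by Lemma 2. Now let $D>0$.

For $A>1$, choose $P_A$ with $\sqrt{P_A-1}>\max(c,2cA/D)$, and set
$$U_A=\{x>0,\ \mathcal E<A,\ |\zeta|<A,\ P>P_A\}.$$
In this open set, $|\kappa|<A$ and $x>\sqrt{P_A-1}$. By (6) and (7), it is future invariant and $qP'/P\ge Dx/2$ in it. So its solutions are of type (ii). Conversely, every solution of type (ii) enters some $U_A$. The data of type (ii) therefore form an open set. This set contains data with any prescribed $\beta$ and $\beta'$: take $y=cx/q$ with $x$ large.

For (iii), eliminate $P$ by (5) and linearize at (11). The anisotropic part is $\beta''+2x\beta'+8\beta=0$, which gives four eigenvalues with negative real part. The $(x,y)$ part has the matrix
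$$\begin{pmatrix}rx&-qy\\cx-2y&-2x-cy\end{pmatrix},$$
whose determinant at (11) is $-2r<0$. The equilibrium is therefore hyperbolic, with a five-dimensional stable manifold. This manifold contains data with any sufficiently small $\beta$ and $\beta'$. The proof of Theorem 1 is complete. ∎

### 3.5 The polynomial solution

The ansatz $\psi=A_{IX}\eta^2+B_{IX}\eta+C_{IX}$ of [2,3] concerns $\nu\ne1$. For $\nu=1$, Eq. (18) below shows that every solution has this form, and by Theorem 1 all of them collapse.

**Theorem 2.** Let $\nu\ne1$. If $\psi$ is a polynomial of degree at most two in $\eta$ on some interval, then $a_1=a_2=a_3$ at all times.

*Proof.* Put $\xi=\mu\eta$ and $E=\mu\psi=R^2P$. By (3), (6) and (8),
$$X_\xi=\frac q2-\frac{2\kappa}P,\qquad Y_\xi=\frac c2,\qquad E_\xi=qX-cY.\tag{18}$$
Since $q\ne0$, the hypothesis means that $\kappa=\lambda P$ for a constant $\lambda$. By analyticity this holds on the whole solution. Then $X$, $Y$ and $\Lambda=rX-cY$ are polynomials of degree at most one in $\xi$. Also
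$$Q\equiv R^2S=X^2-Y^2-(1-\lambda)E$$
is a polynomial of degree at most two. Equations (3) and (4) give
$$Q_\xi=\lambda\Lambda,\qquad(\ln P)_\xi=\Lambda/E,\qquad(\ln R)_\xi=2X/E.\tag{19}$$
We apply Theorem 1 at both ends of the solution, reversing time for the past end.

*No end is of type (ii).* At such an end $P\to\infty$ with $\kappa$ bounded, so $\lambda=0$. Then $\kappa\equiv0$ and $Q$ is constant. But $\beta$ converges to a point where $\nabla\kappa\ne0$, and $\int R\,dT=\infty$. So $R\beta'$ is unbounded by (4), a contradiction.

It follows that $\lambda>0$. Otherwise $\mathcal E\ge0$, so $x$ never vanishes. The expanding end would then be of type (iii), where $\kappa\to1$.

*If an end is of type (iii), then $\deg Q\le1$.* Indeed, $R_\xi=2x/P$ has a finite limit and $S\to0$, so $Q/\xi^2\to0$.

*At an end of type (i), $Q$ vanishes to second order.* Place the end at $\xi=0$, approached from below. Since $\lambda E=R^2\kappa\le R^2\to0$, we have $E(0)=0$.

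Suppose this zero is double. Then $X(0)=0$, for otherwise (19) would give $|\ln R|\ge\delta/|\xi|$, contrary to $\lambda E\le R^2\le C$. Hence $0\le Q\le X^2+|1-\lambda|E=O(\xi^2)$, as claimed.

Suppose now that the zero is simple. Use the time $d\tau=d\xi/E=dT/R$, with derivative denoted by a dot. Then $\tau\to\infty$, and $|\xi|$ decays exponentially in $\tau$. Since $\dot R/R=2X$ and $R\to0$, we have $X(0)<0$, and $R$ also decays exponentially. Moreover,
$$\ddot\beta=\tfrac12R^2\nabla\kappa,\qquad|\dot\beta|^2=Q.\tag{20}$$
There are two possibilities to exclude.

**(a) $Q$ has a simple zero at $\xi=0$.** Then $\beta$ converges to a point $\beta_\infty$, and the remaining arc length is $\ell=|\xi|^{1/2}(\ell_0+O(\xi))$ with $\ell_0>0$. By (19), $(\ln\kappa)_\xi=Q_\xi/(\lambda E)=j/\xi+O(1)$ with $j>0$. Thus
$$\kappa=\kappa_0\,\ell^{2j}\big(1+O(\ell^2)\big),\qquad\kappa_0>0,\tag{21}$$
and $\kappa(\beta_\infty)=0$.

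Let $e$ be the unit vector along $\nabla\kappa(\beta_\infty)$. From $\dot\beta=-\frac12\int_\tau^\infty R^2\nabla\kappa\,d\tau$ we get $d\beta/d\ell=e+O(\ell)$. Both are unit vectors, so $e\cdot d\beta/d\ell=1+O(\ell^2)$. Taylor's formula gives
$$\kappa=|\nabla\kappa(\beta_\infty)|\,\ell+\tfrac12\partial_e^2\kappa(\beta_\infty)\,\ell^2+O(\ell^3).$$
Comparison with (21) forces $j=1/2$ and $\partial_e^2\kappa(\beta_\infty)=0$. This contradicts Lemma 1(d).

**(b) $Q(0)=v_0^2$ with $v_0>0$.** Suppose $\beta$ returned to a bounded set at arbitrarily late times. By (20), a sequence of its time translates would converge to a full straight line in $\{\kappa\ge0\}$. Lemma 1(c) excludes this, since no two channels point in opposite directions. So we may assume $\beta_+\to\infty$ and $\beta_-\to0$. From $\kappa>0$ and (2), $|\beta_-|\le Ce^{-3\beta_+}$.

Since $X(0)^2=Y(0)^2+v_0^2$, we have $X(0)\le-v_0$. Therefore $B=R^2e^{4\beta_+}$ obeys $\dot B/B\le4(X+\sqrt Q)\le C|\xi|$, and so $B$ has a finite limit. By (2) and (20),
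$$\ddot\beta_-=-\Omega\beta_-,\qquad\Omega=16B\,(1+o(1))\to\Omega_\infty\ge0 .$$
As $\beta_-$ and $\ddot\beta_-$ tend to zero, so does $\dot\beta_-$. Hence $\dot\beta_+\to v_0$. It follows that $\beta_-$, $\ddot\beta_-$ and $\dot\beta_-$ are $O(e^{-2v_0\tau})$.

On the other hand, $N=\dot\beta_-^2+(\Omega_\infty+v_0^2)\beta_-^2$ satisfies $|\dot N|\le2v_0N$ at late times. This is compatible with $N=O(e^{-4v_0\tau})$ only if $\beta_-\equiv0$.

On the axis $\beta_-=0$, put $v=\dot\beta_+$ and
$$\Phi=\frac{d\ln\kappa}{d\beta_+}=\frac{8(e^{-6\beta_+}-1)}{4-e^{-6\beta_+}},\qquad\text{so that}\qquad\frac{d\Phi}{d\beta_+}=-(\Phi+2)(\Phi+8).$$
Equations (19) and (20) give $\Lambda=v\Phi$ and $v_\xi=\lambda\Phi/2$. Differentiating the first relation,
$$\Lambda_\xi=\frac\lambda2\Phi^2-\frac QE\big(\Phi^2+10\Phi+16\big).$$
Since $\Phi^2=\Lambda^2/Q$ is rational in $\xi$, this equation shows that $\Phi$ is rational. So is $v=\Lambda/\Phi$. As $v^2=Q$, the function $v$ is a polynomial of degree at most one. Then $\Phi=2v_\xi/\lambda$ is constant, and so is $\beta_+$. This contradicts $\beta_+\to\infty$.

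We can now finish the proof. If at least one end is of type (i), the conditions at the two ends force $Q\equiv0$. Then $\beta$ is constant, and $\beta=0$ by (4). If both ends are of type (iii), then $Q$ has degree at most one and is non-negative on the whole line, so it is constant. By (19), $\kappa$ is constant, and it equals its limit $1$. Again $\beta=0$. ∎

## 4. CONCLUSIONS

A type IX model in BD theory with $\omega>-3/2$ either collapses in the Einstein frame or isotropizes. For $\omega>-4/3$, every solution that lasts for an infinite cosmic time isotropizes, however anisotropic it is initially. Isotropizing solutions exist exactly when $\Gamma<0$, that is, when
$$\omega>0\qquad\text{and}\qquad\nu<\frac13-\frac23\sqrt{1+\frac3{2\omega}}\;.$$
Thus the FRW threshold of [4,5] holds for arbitrary anisotropy, and the borderline case $\Gamma=0$ collapses. Almost all isotropizing solutions inflate. The classification depends on the coupling of the BD field to the fluid: in GR it already fails for the Einstein static universe.

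On the curve $\omega=-18\nu/(1+3\nu)^2$ of the exact solution of [3], one has $\Gamma=2(1-3\nu)^2/(1+3\nu)$. Our criterion reduces there to $\nu<-1/3$. Theorem 1 extends this property of a single FRW family to all the parameters considered here and to all type IX data. Theorem 2 answers the existence question of [3] in the negative for $\omega>-3/2$. Anisotropic isotropizing solutions exist, but none of them has a quadratic $\psi$.

For $\nu=-1$, the Einstein-frame system is GR with a scalar field and potential $V_0e^{-k\varphi}$, where $k^2=8/(3+2\omega)$ in units with $8\pi G=1$. Every slope $k>0$ arises in this way. Hence all such type IX models collapse for $k^2\ge2$. For $0<k^2<2$, every model that does not collapse isotropizes, without the condition on the initial vacuum energy used in [10].

We have not treated the ghost range $\omega<-3/2$, tilted fluids or a variable $\omega(\phi)$. Nor does Theorem 1 describe the detailed approach to the singularity in case (i).
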